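\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{A Hodge Index Approach to the Pinned Distance Problem over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the Hodge index theorem to study pinned distances over finite fields. Suppose that $q$ is a large odd prime power, $n$ is even, and $Q$ is a non-degenerate quadratic form in $n$ variables over $\F_q$. For $x\in E\subset\F_q^n$, put
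\[
\Delta_{Q,x}(E)=\{Q(x-y):\ y\in E\}.
\]
We show that there is an absolute constant $K$ such that $|E|>Kq^{\frac n2+\frac34}$ implies
\[
\Delta_{Q,x}(E)=\F_q
\]
for some $x\in E$. Over prime fields, $|E|>Kq^{\frac n2+\frac23}$ is enough. In fact, after at most this many points have been deleted from $E$, every remaining point determines every distance within the remaining set.

The exponent previously available for this pinned form of the Iosevich--Rudnev theorem was $\frac n2+1$, which is vacuous in the plane. The proof lifts circles to disjoint curves on a threefold defined by the Frobenius map. We pass a surface of low degree through these curves, and the intersection form of that surface yields a spectral bound for point--circle incidences.
\end{abstract}

\section{Introduction}

Falconer's conjecture, of which a proof was recently announced \cite{OAI}, says that the distances in a compact set $E\subset\mathbb R^n$ have positive measure once $\dim_H(E)>\frac n2$. There are two classical ways to ask for more. One may require a whole interval of distances, and one may require that all the distances be measured from a single point of $E$, called the pin. Mattila and Sj\"olin \cite{MS} obtained an interval when $\dim_H(E)>\frac{n+1}2$. Peres and Schlag \cite{PS} obtained an interval from a single pin when $\dim_H(E)>\frac{n+2}2$. The latter condition is empty in the plane. There the first threshold, $\frac74$, was derived by Borges, Foster, Ou and Palsson \cite{BFOP} from the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}.

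This paper concerns the corresponding problem over a finite field $\F_q$ of odd order. Given a non-degenerate quadratic form $Q$ on $\F_q^n$ and $x\in E\subset\F_q^n$, write
\[
\Delta_{Q,x}(E)=\{Q(x-y):\ y\in E\},\qquad \Delta_Q(E)=\bigcup_{x\in E}\Delta_{Q,x}(E).
\]
Positive measure corresponds to a positive proportion of $\F_q$, and an interval corresponds to all of $\F_q$.

In even dimensions, the positive proportion problem has advanced quickly. Zhang \cite{Z} proved by Delsarte's linear programming method that $|\Delta_Q(E)|\gg q$ at the exponent $\frac n2+\frac13$. Pham, Shen and Xue \cite{PSX} then reduced every even dimension to the plane, and Pham, Shen, Tran and Xue \cite{PSTX} reached the conjectured exponent $\frac n2$ over prime fields. For pinned distances, the planar exponents are $\frac43$ over all finite fields \cite{HLR} and $\frac54$ over prime fields \cite{MPPRS}. We refer to \cite{PSX,PX} for higher dimensions.

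These results allow some distances to be missing. The original theorem of Iosevich and Rudnev \cite{IR} does not: it gives $\Delta_Q(E)=\F_q$ at the exponent $\frac{n+1}2$. Much less is known about its pinned form, because the missing distance may change from one pin to the next. The point--sphere incidence bound of Cilleruelo, Iosevich, Lund, Roche-Newton and Rudnev \cite{CILRR} gives a pin with $\Delta_{Q,x}(E)=\F_q$ at the Peres--Schlag exponent $\frac{n+2}2$. We are not aware of a better exponent in any even dimension, nor of any exponent below $2$ in the plane.

Our main theorem lowers this exponent in all even dimensions and for all non-degenerate forms.

\begin{theorem}\label{mainthm}
There are absolute constants $K$ and $q_0$ with the following property. Let $q\ge q_0$ be an odd prime power, let $m\ge1$, and let $Q$ be a non-degenerate quadratic form on $\F_q^{2m}$. Put $\delta=\frac23$ if $q$ is prime, and $\delta=\frac34$ otherwise. Then every $E\subset\F_q^{2m}$ has a subset $E^*$ with $|E\setminus E^*|\le Kq^{m+\delta}$ and
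\[
\Delta_{Q,x}(E^*)=\F_q\qquad\text{for every }x\in E^*.
\]
\end{theorem}

Since the distances are realized inside $E^*$, the conclusion can be iterated any number of times.

\begin{corollary}
In the setting of Theorem~\ref{mainthm}, suppose that $|E|>Kq^{m+\delta}$. Then some $x_0\in E$ satisfies $\Delta_{Q,x_0}(E)=\F_q$. Moreover, $x_0$ can be chosen so that, for every sequence $t_1,t_2,\dots$ in $\F_q$, there are $x_1,x_2,\dots\in E$ with $Q(x_i-x_{i-1})=t_i$ for all $i$.
\end{corollary}

Behind Theorem~\ref{mainthm} is a bound for the number of circles that avoid a planar set. If $P$ is a non-degenerate binary form over $\F_q$, a \emph{circle} is a curve $P(u-a)=t$ with $a\in\F_q^2$ and $t\in\F_q^\times$.

\begin{theorem}\label{circles}
There is an absolute constant $K_1$ such that the following holds. Let $E\subset\F_q^2$, and let $M(E)$ be the number of circles containing no point of $E$.
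\begin{enumerate}
\item[\textup{(i)}] If $|E|\ge K_1q^{5/3}$, then $M(E)\le K_1q^7/|E|^3$.
\item[\textup{(ii)}] If $q$ is prime and $|E|\ge K_1q^{3/2}$, then $M(E)\le K_1q^5/|E|^2$.
\end{enumerate}
\end{theorem}

For comparison, \cite{CILRR} gives $M(E)\le q^4/|E|$. When $|E|\ge q^2/2$, that bound is $O(q^2)$ and ours is $O(q)$. The latter is the right order, since any $\lfloor q/3\rfloor$ circles leave half of the plane uncovered.

Thus, in the plane, we obtain the Euclidean exponent $\frac74$ over every finite field of odd order, and the smaller exponent $\frac53$ over prime fields. We do not reach the unpinned exponent $\frac{n+1}2$, and we do not know whether either value of $\delta$ is optimal. Remark~\ref{rem} shows that $\frac74$ cannot be lowered over general fields by an incidence bound that also holds for parabolas. Our results also do not settle the conjecture that the exponent $\frac n2$ suffices for a positive proportion of pinned distances.

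The eigenvalues in the linear program of \cite{Z} are Kloosterman sums, and they describe the circles of one fixed radius. Here we must treat an arbitrary family of circles. Our substitute is Lemma~\ref{hodge}, which for circles of one radius reduces essentially to Weil's bound. Its proof is modeled on the Mattuck--Tate--Grothendieck proof of the Riemann hypothesis for curves \cite{G}. The threefold on which we work is a Frobenius incidence variety in the spirit of \cite{DL,SV}. Two further devices are adapted from Lewko's proof of the Szemer\'edi--Trotter theorem in arbitrary fields \cite{L} (see also \cite{PSTX}): interpolation with two separate degree bounds, and differentiation along the curves. The passage to higher dimensions is the extraction theorem of \cite{PSX}.

Section~\ref{pre} constructs the threefold and proves the geometric lemmas. Section~\ref{main} applies them to suitable test functions and deduces Theorems~\ref{circles} and~\ref{mainthm}.

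\section{Preliminaries}\label{pre}

We start with the reduction to the plane.

\begin{lemma}[{\cite[Theorem 1.1]{PSX}}]\label{extract}
There is an absolute constant $K_0$ with the following property. For every non-degenerate quadratic form $Q$ on $\F_q^{2m}$ and every $T\subset\F_q^{2m}$, there exist a non-degenerate binary form $P$, a set $A\subset\F_q^2$, and an injection $\iota:A\to T$ such that $P(a-b)=Q(\iota(a)-\iota(b))$ for all $a,b\in A$, and
\[
|A|\ge\frac1{K_0}\cdot\frac{|T|/q^{m-1}}{1+|T|/q^{m+1}}.
\]
\end{lemma}

For the rest of this section, $P$ is a fixed non-degenerate binary form. Varieties and polynomials are taken over $\overline{\F}_q$. A point, plane or conic is called rational if it is defined over $\F_q$. For a function $\phi:\F_q^2\to\mathbb R$ and a circle $C$, we write
\[
\|\phi\|^2=\sum_{x\in\F_q^2}\phi(x)^2,\qquad \phi(C)=\sum_{x\in C\cap\F_q^2}\phi(x).
\]

Choose linear coordinates $u=(u_1,u_2)$ in which $P=u_1u_2$. If $P$ is split, we take them to be defined over $\F_q$. If $P$ is anisotropic, we take them to be conjugate linear forms over $\F_{q^2}$. The Frobenius map is then $\Fr(u)=(u_1^q,u_2^q)$ or $\Fr(u)=(u_2^q,u_1^q)$, respectively. A circle has $q-1$ rational points in the first case and $q+1$ in the second. Put
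\[
\xi=(\xi_1,\xi_2)=\Fr(u)-u.
\]
The rational points are the zeros of $\xi$, and $\xi_1,\xi_2$ are local coordinates at each of them. Let $B_i(x)$ be the irreducible component of the smooth curve $\xi_i=0$ that passes through $x\in\F_q^2$. In the split case it is the line on which $u_i$ is constant. In the anisotropic case it is the whole curve, so it does not depend on $x$.

A polynomial $G(u,a)$ in four variables has \emph{type $(R,D)$} if its degree is at most $R$ in $u$ and at most $D$ in $a$. We say that $G$ \emph{vanishes on} a circle $C$ with center $a$ if $G(u,a)=0$ for all $u\in C(\overline{\F}_q)$. We abbreviate
\[
v_1=u_1-a_1,\qquad v_2=u_2-a_2.
\]

\begin{lemma}\label{interp}
Let $R,D\ge1$, and let $\cC$ be a family of at most $RD^2/8$ circles. Then some nonzero polynomial of type $(R,D)$, divisible by neither $v_1$ nor $v_2$, vanishes on every member of $\cC$.
\end{lemma}

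\begin{proof}
Parametrize a circle by $u=(a_1+\tau,a_2+t/\tau)$. The restriction of $G$ is a Laurent polynomial in $\tau$ with exponents in $[-R,R]$, so each circle imposes at most $2R+1$ linear conditions. There is a nonzero solution because $\binom{R+2}2\binom{D+2}2>(2R+1)RD^2/8$. The factors $v_1$ and $v_2$ have no zeros on a circle, so they can be removed.
\end{proof}

We now construct the threefold. Embed the plane by $u\mapsto(1:u_1:u_2:u_1u_2)$ in the smooth quadric
\[
\Omega=\{U_0U_3=U_1U_2\}\subset\PP^3.
\]
In the original coordinates this is the closure of the graph of $P$, and so it is defined over $\F_q$. Let $S$ be the blow-up of $\Omega$ at all its rational points, and let $S^\circ$ be the part of $S$ lying over the affine plane. Write $h$ for the hyperplane class, $e_x$ for the exceptional curve over $x$, and $e$ for the sum of all the exceptional curves. Thus $h^2=2$.

The line joining $y\in\Omega$ to $\Fr(y)$ has Pl\"ucker coordinates of degree $q+1$, and these generate the ideal of the reduced set $\Omega(\F_q)$. Hence this line extends to a morphism $y\mapsto\Lambda(y)$ from $S$ to the Grassmannian, under which the Pl\"ucker class pulls back to
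\[
\theta=(q+1)h-e.
\]
For $y\in e_x$, the line $\Lambda(y)$ is tangent to $\Omega$ at $x$. Define
\[
X=\{(y,\Pi)\in S\times\PP^{3*}:\ \Lambda(y)\subset\Pi\}.
\]
The projection $\pi:X\to S$ is a $\PP^1$-bundle, so $X$ is a smooth projective threefold. Let $z$ be the pullback of the hyperplane class of $\PP^{3*}$. We use the same letter for a class on $S$ and for its pullback. Every divisor $Y$ on $X$ has class $d_Yz+\beta_Y$ with $\beta_Y\in\operatorname{Pic}S$. A prime divisor is either \emph{horizontal}, meaning that $d_Y>0$, or equal to $\pi^{-1}(B)$ for an irreducible curve $B\subset S$.

Write a plane as $\kappa U_3-b_2U_1-b_1U_2+cU_0=0$. If $\kappa\ne0$, it cuts out a conic $P(u-a)=t$ with center $a=b/\kappa$. This conic passes through both $u$ and $\Fr(u)$ only if
\[
\Psi(u,a):=P(\Fr(u)-a)-P(u-a)=\xi_1\xi_2+v_1\xi_2+v_2\xi_1
\]
vanishes. Consequently, the functions $(u,a)$ identify the open set $\{U_0\kappa\ne0,\ \xi\ne0\}$ of $X$ with $\{\Psi=0,\ \xi\ne0\}\subset\A^4$. The polynomial $\Psi$ is irreducible, since it has degree one in $a$ and $\xi_1,\xi_2$ are coprime. Its degree in $u$ is $2q$. A nonzero $G$ of type $(R,D)$ with $R<2q$ therefore gives a nonzero section $U_0^R\kappa^DG$ on $X$. Its zero divisor $\dv(G)$ has class $Rh+Dz$.

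A circle $C$ is cut out by a rational plane $\Pi_C$, and its closure is a smooth conic with $q+1$ rational points. Let $\widetilde C\subset S$ be the strict transform of this conic. As $\Pi_C$ is stable under Frobenius, the curve
\[
\gamma_C=\widetilde C\times\{\Pi_C\}
\]
lies in $X$. These curves are smooth and pairwise disjoint. If $G$ vanishes on $C$, then $\dv(G)$ contains $\gamma_C$.

\begin{lemma}\label{numbers}
For $\beta,\beta'\in\operatorname{Pic}S$, the intersection numbers on $X$ satisfy
\[
\beta\beta'z=\beta\cdot\beta',\qquad \beta z^2=\beta\cdot\theta,\qquad z^3=2q.
\]
For every circle $C$ and every $x\in\F_q^2$, we have
\[
z\cdot\gamma_C=0,\qquad h\cdot\gamma_C=2,\qquad \theta\cdot\gamma_C=q+1,\qquad e_x\cdot\gamma_C=1_C(x).
\]
The normal bundle of $\gamma_C$ in $X$ has degree $-2q$.
\end{lemma}

\begin{proof}
Let $\cU\subset\mathcal O_S^4$ be the rank two bundle corresponding to $\Lambda$. It has $\mathcal O(-h)$ as a subbundle, so $c_1(\cU^*)=\theta$ and $c_2(\cU^*)=h\cdot(\theta-h)=2q$. The variety $X$ is the zero scheme of the tautological section of $\cU^*\otimes\mathcal O(z)$. Its class in $S\times\PP^{3*}$ is therefore $z^2+\theta z+c_2(\cU^*)$, which gives the first three formulas.

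The class of $\widetilde C$ is $h$ minus $q+1$ exceptional curves. This gives the next four formulas, as well as $\widetilde C^2=1-q$. The relative tangent bundle of $\pi$ has class $2z-\theta$. Hence the normal bundle has degree $(1-q)-(q+1)=-2q$.
\end{proof}

To a divisor $Y$ we attach the weight
\begin{equation}\label{weight}
\omega_Y(x)=e_x\cdot z\cdot Y=d_Y+\beta_Y\cdot e_x,\qquad x\in\F_q^2.
\end{equation}
The next lemma is our spectral bound. It applies to test functions that are orthogonal to these weights.

\begin{lemma}\label{hodge}
Let $\cD$ be an effective divisor of class $Rh+Dz$, where $R\ge0$, and let $\cC$ be a family of circles such that $\cD$ contains $\gamma_C$ for all $C\in\cC$. Let $\phi:\F_q^2\to\mathbb R$. Suppose that $\sum_x\phi(x)\omega_Y(x)=0$ for every component $Y$ of $\cD$ that contains one of these curves. Then
\[
\sum_{C\in\cC}\phi(C)^2\le2D(q+R)\|\phi\|^2.
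\]
\end{lemma}

\begin{proof}
Write $\cD=\sum k_YY$. Let $\mu_C(Y)$ be the multiplicity of $Y$ along $\gamma_C$, and put $\mu_C=\sum_Yk_Y\mu_C(Y)$, so that $\mu_C\ge1$. Blow up the curves $\gamma_C$, $C\in\cC$, and call the exceptional divisors $F_C$. The strict transform of $Y$ is $\widehat Y=Y-\sum_C\mu_C(Y)F_C$. For classes $H,H'$ pulled back from $X$, the usual blow-up formulas and Lemma~\ref{numbers} give
\[
HH'F_C=0,\qquad HF_C^2=-H\cdot\gamma_C,\qquad F_C^3=2q.
\]
Set $w_C=\phi(C)/\mu_C$, and consider the real divisors $\Phi=\sum_x\phi(x)e_x$ and $W=\sum_Cw_CF_C$. Then
\begin{gather*}
zW\widehat Y=0,\qquad z\Phi\widehat Y=\sum_x\phi(x)\omega_Y(x),\qquad \Phi^2\widehat Y=-d_Y\|\phi\|^2,\\
\Phi W\widehat Y=\sum_Cw_C\mu_C(Y)\phi(C),\qquad W^2\widehat Y=-\sum_Cw_C^2\bigl(Y\cdot\gamma_C+2q\mu_C(Y)\bigr).
\end{gather*}

The fibers of $X\to\PP^{3*}$ have dimension at most one. On a resolution of the surface $\widehat Y$, the class $z$ is therefore nef and not numerically trivial. By the Hodge index theorem \cite[Theorem V.1.9]{H}, the intersection form of this surface has exactly one positive eigenvalue, so it is negative semidefinite on $z^\perp$. In particular, $-W^2\widehat Y\ge0$ for every $Y$. We claim that
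\[
|\Phi W\widehat Y|\le\bigl(d_Y\|\phi\|^2\bigr)^{1/2}\bigl(-W^2\widehat Y\bigr)^{1/2}.
\]
If $Y$ contains some $\gamma_C$, this is the Cauchy--Schwarz inequality on $z^\perp$. Otherwise the left side is zero.

Multiply by $k_Y$, sum over $Y$, and apply the Cauchy--Schwarz inequality once more. Since $\sum k_Yd_Y=D$ and $\cD\cdot\gamma_C=2R$, we get
\[
\sum_C\phi(C)^2\le\bigl(D\|\phi\|^2\bigr)^{1/2}\Bigl(\sum_C\phi(C)^2\,\frac{2R+2q\mu_C}{\mu_C^2}\Bigr)^{1/2}.
\]
The fraction is at most $2(q+R)$, and the lemma follows.
\end{proof}

We have no control over how $\dv(G)$ splits into components. Even so, all their weights have a simple form away from one curve of low degree.

\begin{lemma}\label{local}
Let $G$ have type $(R,D)$ with $R<2q$, and suppose that $v_1$ does not divide $G$. Then there is a nonzero polynomial $g(u)$ of degree at most $R+D$ with the following property. For every component $Y$ of $\dv(G)$ there are functions $f_1,f_2$ such that
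\[
\omega_Y(x)=f_1(B_1(x))+f_2(B_2(x))\qquad\text{whenever }x\in\F_q^2\text{ and }g(x)\ne0.
\]
\end{lemma}

\begin{proof}
The restriction of $G$ to $a_1=u_1$ is not zero. We can therefore write
\[
G\bigl(u,(u_1,u_2+s)\bigr)=s^rG_1(u,s),\qquad g(u):=G_1(u,0)\ne0,
\]
and $\deg g\le R+D$. Fix $Y$ and a point $x\in\F_q^2$ with $g(x)\ne0$. Let $\widetilde B_1,\widetilde B_2\subset S^\circ$ be the strict transforms of $B_1(x),B_2(x)$. They cross $e_x$ transversally at distinct points $y_1,y_2$. Let $\Pi(a)$ denote the plane that cuts out the pair of lines $P(u-a)=0$. Define
\begin{align*}
j&:S^\circ\to X, & j(y)&=\bigl(y,\Pi(u_1,u_2+\xi_2)\bigr),\\
i&:\widetilde B_1\times\A^1\to X, & i(y,s)&=\bigl(y,\Pi(u_1,u_2+s)\bigr),
\end{align*}
where $u$ and $\xi$ are evaluated at $y$. In both cases the pair of lines contains $u$ and $u+\xi$. So the plane contains $\Lambda(y)$ for general $y$, and hence for all $y$. This shows that both maps do land in $X$.

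We have $j^*G=\xi_2^rG_1(u,\xi_2)$, and the second factor is a unit along $e_x$. Thus, near $e_x$,
\[
j^*Y=\ell e_x+\ell_2\widetilde B_2
\]
for some integers $\ell,\ell_2$. The plane $\Pi(u_1,u_2+\xi_2)$ is constant along $e_x$, so $z\cdot j(e_x)=0$. It follows that
\[
\beta_Y\cdot e_x=Y\cdot j(e_x)=\ell_2-\ell.
\]
Similarly, $i^*G=s^rG_1(u,s)$, so that $i^*Y=\ell_1\{s=0\}$ near $(y_1,0)$ for some integer $\ell_1$.

Now pull back a local equation of $Y$ along the curve $y\mapsto j(y)=i(y,\xi_2(y))$, where $y\in\widetilde B_1$. Computed through $j$, its order at $y_1$ is $\ell$. Computed through $i$, its order is $\ell_1$, because $\xi_2$ is a local parameter on $\widetilde B_1$. Hence $\ell=\ell_1$, and \eqref{weight} gives
\[
\omega_Y(x)=d_Y-\ell_1+\ell_2.
\]
Finally, $\ell_1$ is the multiplicity of $\widetilde B_1\times\{0\}$ in $i^*Y$, and $\ell_2$ is the multiplicity of $\widetilde B_2$ in $j^*Y$. They depend on $x$ only through $B_1(x)$ and $B_2(x)$, respectively.
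\end{proof}

Over a prime field we can arrange that only one component matters. The group $\overline{\F}_q^\times$ acts on $\A^4$ by fixing $a$ and sending $(v_1,v_2)$ to $(\tau v_1,\tau^{-1}v_2)$. We call an irreducible polynomial \emph{invariant} if its zero set is stable under this action. The action is generated by the derivation
\[
\partial=v_1\frac{\partial}{\partial u_1}-v_2\frac{\partial}{\partial u_2}.
\]
Note that $\partial\Psi=0$, since $\partial$ kills $v_1v_2$ and all $q$th powers. If $G$ has type $(R,D)$ and vanishes on a circle, then $\partial G$ has type $(R,D+1)$ and vanishes on the same circle.

\begin{lemma}\label{moving}
Let $q=p$ be prime, and let $R,D\ge1$ satisfy $2R<p$ and $R+D<p$. Suppose that $G\ne0$ has type $(R,D)$, has no invariant factor, and vanishes on every circle in $\cC$. Then there are an effective divisor $\cD$ of class $(R+1)h+2Dz$, a component $Y_0$ of $\cD$, and a positive multiple $\omega$ of $\omega_{Y_0}$ such that
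\[
\sum_{x\in\F_p^2}|\omega(x)-2D|\le4p^2,
\]
and such that, for all but at most $2p$ circles $C\in\cC$, the curve $\gamma_C$ lies in $Y_0$ and in no other component of $\cD$.
\end{lemma}

\begin{proof}
Let $\cL$ be the linear system on $X$ given by all polynomials of type $(R+1,2D)$ that vanish on the circles in $\cC$. Let $\cD$ be a general member. Since $\cL$ contains $G$, $u_1G$ and $u_2G$, the associated map has an image of dimension at least two. By Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{J}, which holds in every characteristic, $\cD$ is the sum of the fixed part of $\cL$ and a positive multiple $kY_0$ of one prime divisor. Put $\omega=k\omega_{Y_0}$. It remains to control the fixed part. Note that $v_1$ and $v_2$ are invariant, so the restrictions of $G$ to $v_1=0$ and to $v_2=0$ are nonzero polynomials of degree less than $p$.

\textbf{Step 1: there is no horizontal fixed component.}

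Suppose that $Y$ is one. If $\kappa=0$ on $Y$, then $Y$ is given by $b_1\xi_2+b_2\xi_1=0$. Multiply $G$ by a power of $a_1$ so that its degree in $a$ becomes exactly $2D$. The leading form in $a$ of this member of $\cL$ has degree less than $p$ in $u$. It is therefore not divisible by the irreducible polynomial $a_1\xi_2+a_2\xi_1$, and so this member does not contain $Y$. Hence $\kappa\ne0$ at the generic point of $Y$, and we may view $Y$ as a surface in $\{\Psi=0\}$.

If $v_1=0$ on $Y$, then $Y=\{v_1=\xi_2+v_2=0\}$. But $\xi_2+v_2$ is irreducible of degree $p$, so $G$ does not vanish on this surface. The same argument applies to $v_2$. Thus $v_1v_2\ne0$ at the generic point of $Y$.

Let $f$ be a local equation of $Y$ in $X$, and let $\nu$ be the order of $G$ along $Y$. As $Y$ is horizontal, $1\le\nu\le D<p$. If $\partial f$ does not vanish on $Y$, then neither does $\partial^\nu G$. This is impossible, because $\partial^\nu G$ belongs to $\cL$. So $\partial$ preserves the ideal of $Y$, and $\partial^lG$ vanishes on $Y$ for every $l\ge0$.

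In the variables $(v,a)$, write $G=\sum_{|r|\le R}G_r$, where $G_r$ collects the monomials in which the exponent of $v_1$ exceeds that of $v_2$ by $r$. Then $\partial G_r=rG_r$, and these eigenvalues are distinct modulo $p$. Hence every $G_r$ vanishes on $Y$. It follows that $G$ vanishes on the closure $Y^+$ of the union of the orbits through $Y$. The variety $Y^+$ is irreducible, and it is not a hypersurface because $G$ has no invariant factor. So $Y^+$ is the closure of $Y$, and $\Psi$ vanishes on all these orbits. An orbit with $v_1v_2\ne0$ is a smooth conic $P(u-a)=t$. If $\Psi$ vanishes on it, then Frobenius maps it into itself, so it is rational. Finitely many conics cannot be dense in $Y$, and we have a contradiction.

\textbf{Step 2: the remaining fixed components.}

Every fixed component has the form $\pi^{-1}(B)$. Curves $B$ that miss $S^\circ$ do not affect $\omega$, and their preimages contain no $\gamma_C$. So we consider only curves that meet $S^\circ$. For $y\in S^\circ$, the line $\Lambda(y)$ avoids $(0:0:0:1)$. Hence $U_0\kappa$ does not vanish identically on $\pi^{-1}(B)$, and the multiplicity of $\pi^{-1}(B)$ in the fixed part is at most its multiplicity $\nu_B$ in $\dv(G)$. By \eqref{weight},
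\begin{equation}\label{deviation}
\sum_{x\in\F_p^2}|\omega(x)-2D|\le\sum_B\nu_B\sum_{x\in\F_p^2}|B\cdot e_x|.
\end{equation}
Since $z$ is nef, Lemma~\ref{numbers} gives
\begin{equation}\label{budget}
\sum_B\nu_B\,\theta\cdot B\le z^2(Rh+Dz)\le2(p+1)(R+D)\le2p^2,
\end{equation}
with all terms nonnegative. A curve $\gamma_C$ lies in $\pi^{-1}(B)$ only if $B=\widetilde C$. As $\theta\cdot\widetilde C=p+1$, at most $2p$ of the curves $\gamma_C$ lie in the fixed part. The others lie in $Y_0$ alone.

Let $\langle\cdot,\cdot\rangle$ be the polar form of $\Omega$. In each standard affine chart, $\langle y,\Fr(y)\rangle$ is a quadratic form in $y-\Fr(y)$, so it vanishes doubly at every rational point. In our chart it is a nonzero constant times $\xi_1\xi_2$. Thus $\theta-e$ is the class of an effective divisor whose restriction to $S^\circ$ is the strict transform of $\xi_1\xi_2=0$. If $B$ is not a component of this strict transform, it follows that
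\[
\sum_{x\in\F_p^2}|B\cdot e_x|\le\theta\cdot B.
\]
(If $B$ is exceptional, both sides equal $1$.) By \eqref{budget}, such curves contribute at most $2p^2$ to \eqref{deviation}.

Finally, let $B$ come from a component of $\xi_1=0$. Then $\pi^{-1}(B)$ is generically the surface $\{u\in B,\ v_1=0\}$. In the anisotropic case $\xi_1$ is irreducible of degree $p$, so $\nu_B=0$. In the split case $B$ is a line $u_1=c$. With respect to the two variables $v_1$ and $u_1-c$, the initial form of $\Psi$ is the linear form
\[
v_1\xi_2-(u_1-c)(\xi_2+v_2).
\]
Its coefficients are coprime and have degree $p$ in $u_2$, so it does not divide the initial form of $G$. Hence $\nu_B$ is the degree of the initial form of $G$, and $(u_1-c)^{\nu_B}$ divides the restriction of $G$ to $v_1=0$. The sum of $\nu_B$ over these lines is therefore less than $p$, and they contribute at most $p^2$ to \eqref{deviation}. The same holds for $\xi_2=0$. The total is at most $4p^2$.
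\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{main}

We first show that a polynomial of low degree cannot vanish on many circles that avoid a large set. The following proposition holds over every finite field of odd order.

\begin{proposition}\label{propA}
Let $E\subset\F_q^2$ have $N$ points, and let $\cC$ be a family of circles that avoid $E$. Suppose that a polynomial $G$ of type $(R,D)$, not divisible by $v_1$, vanishes on every circle in $\cC$. If $D\ge1$ and $R+D\le N/(100q)$, then
\[
|\cC|\le129\,q^3D/N.
\]
\end{proposition}

\begin{proof}
Put $L=R+D$, so that $L\le q/100$. Take $g$ from Lemma~\ref{local}, let $Z$ be its zero set in $\F_q^2$, and put $E'=E\setminus Z$. We have $|Z|\le Lq$. The curve $g=0$ contains at most $L$ circles. Let $\cC'$ consist of the other members of $\cC$. By B\'ezout's theorem, each of them has at most $2L$ points in $Z$.

We construct a function $\phi$ that vanishes on $Z$, has sum zero on each curve $B_i(x)$, and satisfies
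\begin{equation}\label{test}
\|\phi\|^2\le8N,\qquad \phi(C)\le-\frac N{2q}\quad\text{for all }C\in\cC'.
\end{equation}
Below, $1_x$ is the indicator function of the point $x$.

\textbf{Case 1: $P$ is anisotropic.}

Take
\[
\phi=q^{-2}\sum_{x\in E'}\ \sum_{y\in\F_q^2\setminus Z}(1_x-1_y).
\]
Its total sum is zero, $|\phi|\le1$, and $\sum|\phi|\le2N$. For $C\in\cC'$ we have $\phi(C)\le-q^{-2}(N-Lq)(q-2L)$. This gives \eqref{test}.

\textbf{Case 2: $P$ is split.}

Write points in the coordinates $u_1,u_2$. Call $(x,y)\in E'\times\F_q^2$ admissible if none of $y$, $(x_1,y_2)$ and $(y_1,x_2)$ lies in $Z$. Take
\[
\phi=q^{-2}\sum_{(x,y)\text{ admissible}}\bigl(1_x+1_y-1_{(x_1,y_2)}-1_{(y_1,x_2)}\bigr).
\]
Each summand has sum zero on every line $u_i=c$. Also $|\phi|\le2$ and $\sum|\phi|\le4N$, so $\|\phi\|^2\le8N$.

Let $C\in\cC'$. The terms $1_x$ contribute nothing to $\phi(C)$, and the terms $1_y$ contribute at most $N/q$. All but one of the lines $u_1=c$ meet $C$ in exactly one point. So for all but at most $(2L+1)q$ points $x\in E'$ there is a value $y_2$ with $(x_1,y_2)\in C\setminus Z$. For such $x$, the polynomial $g$ is not identically zero on either of the lines $u_2=x_2$ and $u_2=y_2$. Hence at least $q-2L$ values of $y_1$ make $(x,y)$ admissible. The terms $-1_{(x_1,y_2)}$ therefore contribute at most
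\[
-q^{-2}(N-4Lq)(q-2L)\le-0.9\,N/q.
\]
By symmetry, so do the terms $-1_{(y_1,x_2)}$. This gives \eqref{test}.

In both cases, Lemma~\ref{local} shows that $\sum_x\phi(x)\omega_Y(x)=0$ for every component $Y$ of $\dv(G)$. Lemma~\ref{hodge} now yields
\[
|\cC'|\,\frac{N^2}{4q^2}\le2D(q+R)\cdot8N\le32qDN.
\]
Thus $|\cC|\le128q^3D/N+L\le129q^3D/N$.
\end{proof}

Over a prime field, the degree in $u$ may be as large as a constant multiple of $p$.

\begin{proposition}\label{propB}
Let $p,R,D,G,\cC$ be as in Lemma~\ref{moving}. Suppose that the circles in $\cC$ avoid a set $E\subset\F_p^2$ with $N\ge8p^2/D$ points. Then
\[
|\cC|\le513\,p^3D/N.
\]
\end{proposition}

\begin{proof}
The hypotheses force $8\le D<p$. Take $\cD$ and $\omega$ from Lemma~\ref{moving}, and obtain $\cC'$ from $\cC$ by deleting the at most $2p$ exceptional circles. There are at most $4p^2/D\le N/2$ points with $\omega(x)<D$. Hence $E'=\{x\in E:\omega(x)\ge D\}$ has $N'\ge N/2$ points. Moreover, $Dp^2\le\sum_x\omega(x)\le3Dp^2$. Define
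\[
\lambda=\frac{DN'}{\sum_x\omega(x)},\qquad
\phi(x)=\begin{cases}D/\omega(x)-\lambda,&x\in E',\\-\lambda,&x\notin E'.\end{cases}
\]
Then $\sum_x\phi(x)\omega(x)=0$ and $N'/(3p^2)\le\lambda\le N'/p^2$. It follows that
\[
\|\phi\|^2\le N'+\lambda^2p^2\le2N',\qquad |\phi(C)|\ge\lambda(p-1)\ge\frac{N'}{4p}\quad\text{for }C\in\cC'.
\]
Applying Lemma~\ref{hodge} to $\cD$ and $\cC'$, we find
\[
|\cC'|\,\frac{N'^2}{16p^2}\le4D(p+R+1)\cdot2N'\le16pDN'.
\]
Therefore $|\cC|\le512p^3D/N+2p\le513p^3D/N$.
\end{proof}

These upper bounds are linear in $D$, whereas the number of circles that can be interpolated is quadratic in $D$. Comparing the two proves the planar theorem.

\begin{proof}[Proof of Theorem~\ref{circles}]
Put $N=|E|$. Throughout, $K_1$ is a sufficiently large absolute constant. Since $N\le q^2$, the hypotheses also force $q$ to be large.

(i) Set
\[
R=\Bigl\lfloor\frac N{200q}\Bigr\rfloor,\qquad D=\Bigl\lceil\frac{10^7q^4}{N^2}\Bigr\rceil.
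\]
As $N\ge K_1q^{5/3}$, we have $R\ge N/(400q)$ and $D\le R$. In particular, $R+D\le N/(100q)$. Suppose that $\lfloor RD^2/8\rfloor$ circles avoid $E$. Lemma~\ref{interp} and Proposition~\ref{propA} then give $RD^2/16\le129q^3D/N$. This contradicts $RD\ge25000q^3/N$. Hence $M(E)<RD^2/8\le K_1q^7/N^3$.

(ii) Write $q=p$, and set
\[
R=\Bigl\lfloor\frac p4\Bigr\rfloor,\qquad D=\Bigl\lceil\frac{10^6p^2}{N}\Bigr\rceil.
\]
As $N\ge K_1p^{3/2}$, we have $R\ge p/5$ and $3D\le N/(100p)$. We also have $2R<p$, $R+D<p$ and $N\ge8p^2/D$. Suppose that $\lfloor RD^2/8\rfloor$ circles avoid $E$, and let $G$ be the polynomial given by Lemma~\ref{interp}. Write $G=G'G''$, where $G'$ is the product of the invariant factors of $G$, taken with multiplicity.

The group action multiplies an invariant factor by a character. Since neither $v_1$ nor $v_2$ divides $G$, this character is trivial, and the factor is a polynomial in $a$ and $v_1v_2$. So we can write
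\[
G'=\sum_jf_j(a)\,(u_1u_2-a_1u_2-a_2u_1)^j.
\]
The leading forms in $a$ of the nonzero summands have different degrees in $u$, so they cannot cancel. Hence only indices $j\le D$ occur, and $G'$ has type $(2D,D)$.

A circle is irreducible, so one of $G'$ and $G''$ vanishes on each of our circles. Apply Proposition~\ref{propA} to $G'$ and Proposition~\ref{propB} to $G''$. We obtain $RD^2/16\le642p^3D/N$, which contradicts $RD\ge2\cdot10^5p^3/N$. Hence $M(E)<RD^2/8\le K_1p^5/N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Start with $E$. As long as some point of the current set fails to determine every distance within that set, delete it. The process ends with a possibly empty set $E^*$ such that $\Delta_{Q,x}(E^*)=\F_q$ for all $x\in E^*$. We must bound the size of $T=E\setminus E^*$.

Order $T$ by the time of deletion. Every point is at distance zero from itself. So for each $x\in T$ there is a \emph{nonzero} $t_x$ such that $Q(x-y)\ne t_x$ for all later $y\in T$. Apply Lemma~\ref{extract} to $T$, and transfer the order to $A$ by means of $\iota$.

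Put $N=\lfloor|A|/2\rfloor$, and let $A'$ consist of the last $N$ points of $A$. Each of the first $N$ points $a$ is the center of a circle $P(u-a)=t_{\iota(a)}$ that avoids $A'$. Thus $M(A')\ge N$. By Theorem~\ref{circles}(i), either $N<K_1q^{5/3}$ or $N^4\le K_1q^7$. If $q$ is prime, Theorem~\ref{circles}(ii) shows that either $N<K_1q^{3/2}$ or $N^3\le K_1q^5$. In every case $|A|\ll q^{1+\delta}$, and therefore
\[
\frac1{2K_0}\min\Bigl\{\frac{|T|}{q^{m-1}},\,q^2\Bigr\}\le|A|\ll q^{1+\delta}
\]
with an absolute implied constant. If $q_0$ is large enough, the minimum cannot equal $q^2$. We conclude that $|T|\le Kq^{m+\delta}$.
\end{proof}

\begin{remark}\label{rem}
For parabolas in place of circles, there are $\gg q^{7/4}$ points and $\gg q^{7/4}$ curves with no incidence. Let $q=s^4$ and $\sigma=s^2$, and write $\Tr(y)=y+y^\sigma$. Choose $J\subset\F_s$ of size $(s-1)/2$, and put
\[
f(x,y)=\Tr(y)+2x^{\sigma+1},\qquad E=\{(x,y)\in\F_q^2:\ f(x,y)\in J\}.
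\]
Then $|E|=|J|s^6$. Let $\lambda\in\F_q$ be a nonsquare, let $b\in\F_\sigma$, and let $c\in\F_q$. On the parabola $y=\lambda^{1-\sigma}x^2+2b\lambda^{-\sigma}x+c$ we have
\[
f=\lambda^{-\sigma-1}\bigl(\Tr(\lambda x)+b\bigr)^2+c',\qquad c'=\Tr(c)-b^2\lambda^{-\sigma-1}.
\]
The element $\lambda^{\sigma+1}$ is a nonsquare in $\F_\sigma$, whereas every element of $\F_s$ is a square in $\F_\sigma$. So the parabola avoids $E$ whenever $c'\in\F_s\setminus J$. There are $\gg s^7=q^{7/4}$ such parabolas.
\end{remark}

\end{document}
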